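# On Redundant Checks and the Ultimate Error Correction Capability of the Bit Flipping Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parallel bit flipping algorithm is studied on bounded-degree Tanner graphs with redundant checks. It is shown that, on noisy inputs, bit flipping can replace any decoder that runs for a constant number of local rounds, at an arbitrarily small cost in rate. It follows that the unmodified algorithm achieves the capacity of the binary symmetric channel. If the decoder first flips an arbitrarily small random fraction of the received bits, then every error pattern of weight up to nearly half the Blokh–Zyablov distance is corrected with exponentially small failure probability. The correctable fraction thus approaches $1/4$, which is optimal. At rates up to $1/100$, the guarantee reaches half the Gilbert–Varshamov distance. Decoding takes linear time and a logarithmic number of rounds, and a constant number of fixed perturbations can replace the random one.

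**Index Terms:** Low-density parity-check codes, bit flipping algorithms, trapping sets, channel capacity, error correction capability

## I. Introduction

Bit flipping is the simplest decoder for low-density parity-check (LDPC) codes [1]. It stores one bit per variable node, passes no messages, and forgets the channel output after one round. A basic question is how much is lost by this simplicity, compared with bounded distance decoding and with the Shannon limit.

Zyablov and Pinsker [2] proved that bit flipping corrects a constant fraction of errors on random regular codes. Sipser and Spielman [3] derived such a guarantee from expansion, and Burshtein [4] improved the fraction. Chilappagari, Nguyen, Vasić and Marcellin [5] bounded the number of correctable errors from below in terms of column weight and girth, and from above by means of trapping sets. These guarantees lie far below half the best known minimum distances. On random errors, too, the algorithm is regarded as significantly suboptimal [6].

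Stronger decoders do much better. Expander codes [3], [7] achieve the capacity of the binary symmetric channel (BSC) in linear time [8], and spatially coupled codes achieve it under belief propagation [9]. Linear-time decoders reach half the Zyablov distance [10], [11] and half the Blokh–Zyablov distance [12]. At low rates, concatenated codes on the Gilbert–Varshamov (GV) bound [13] can be decoded to half their distance in polynomial [14] and near-linear [15] time.

Two earlier ideas are relevant to closing this gap. The first is the use of redundant checks. Rudolph and Robbins [16] realized any decoding function of a linear code as a weighted majority of parity checks, and Bruck and Blaum [17] expressed decoding as the maximization of a polynomial on the cube. These general representations can be exponentially large in the code length. Zumbrägel [18] studied how many checks bit flipping needs in order to decode a given code to half its distance. The second idea is that injected noise helps a decoder escape trapping sets [19], [20].

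In this paper we show that the gap is due to the choice of Tanner graph. We prove that any local decoder can be replaced by parallel bit flipping on a graph of bounded degree, and we derive three consequences.

1. Bit flipping achieves the capacity of the BSC.
2. After an arbitrarily small random perturbation, it corrects every pattern up to nearly half the Blokh–Zyablov distance, at every rate.
3. With the same perturbation, it corrects every pattern up to nearly half the GV distance, at rates up to $1/100$.

The proof has two parts. (a) We turn a local decoder into a sum of local functions whose discrete gradient locates almost all errors. (b) We realize this sum as a count of satisfied checks. The difficulty in (b) is that a check cannot occur a negative number of times. We compensate with terms that vanish on a noisy word, and this is where the perturbation is used. Our worst-case results do not cover the unperturbed algorithm. The degrees of our graphs are very large constants, and checks are repeated.

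Section II collects notation and two facts about expanders. Section III proves the main theorem and the capacity result. Section IV treats worst-case errors, and Section V treats the GV bound. Section VI lists open questions.

## II. Preliminaries

In this section we fix notation, describe the algorithm, and state the properties of expanders that we need.

### A. Notation

Logarithms are to base two, and $h$ is the binary entropy function. For $y\in\mathbb F_2^n$, $|y|$ is the Hamming weight, and $1_i$ is the $i$th unit vector. For $g\in\mathbb F_2^n$, we put $\chi_g(y)=(-1)^{\langle g,y\rangle}$. The indicator of a statement $P$ is $[P]$. A *$\nu$-perturbation* is a random vector whose bits are independent and equal to one with probability $\nu$.

### B. LDPC Codes and the Bit Flipping Algorithm

A Tanner graph on $n$ variable nodes is a list of checks $g\in\mathbb F_2^n$. Checks may be linearly dependent or repeated. Its code is the set of words satisfying all the checks, and its rate is the dimension of that code divided by $n$.

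**Parallel Bit Flipping Algorithm**

- Simultaneously flip every variable for which the unsatisfied checks outnumber the satisfied checks.
- Stop when there is no such variable.

Let $F(y)=\sum_g\chi_g(y)$, the sum being over the list of checks. Then $F(y)-F(y+1_i)$ is twice the number of satisfied checks on $i$ minus twice the number of unsatisfied ones. Hence
$$i\text{ is flipped}\iff F(y+1_i)>F(y).\tag{1}$$
The algorithm depends only on the syndrome, so we may assume that the zero codeword was sent. We say that it *corrects* an error pattern if it reaches the zero word within $\log n+2$ rounds.

### C. Expanders

**Lemma 1.** For every fixed $d\ge3$ and all large $m$, one can construct in polynomial time a $d$-regular bipartite multigraph with $m$ nodes on each side and the following property. Let $\phi$ be a $[0,1]$-valued function on one side, with mean $\bar\phi$. Then at most a fraction $1/(d\zeta^2)$ of the nodes on the other side have an average of $\phi$, over their $d$ edges, of at least $\bar\phi+\zeta$.

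*Proof.* Take a bipartite Ramanujan multigraph [21], [22]. Its normalized second singular value is at most $2/\sqrt d$, and $\phi$ has variance at most $1/4$. The averages therefore have variance at most $1/d$, and Chebyshev's inequality applies. ∎

**Lemma 2.** There is a constant $a$ such that, for every small $\beta>0$ and all large $n$, one can construct in polynomial time a list of at most $\beta n$ sets of variables, called *groups*, with the following properties. Here $\gamma,\rho\le\beta^{-a}$ and $\alpha=\beta^a$.

1. Every group has between $1/\beta$ and $\rho$ elements.
2. Every variable is in at most $\gamma$ groups.
3. Every set $X$ of at most $2\alpha n$ variables meets at least $\frac{15}{16}\gamma|X|$ groups.

*Proof.* Capalbo, Reingold, Vadhan and Wigderson [23] construct bipartite graphs with $n$ left nodes of degree $\gamma_0\le\beta^{-O(1)}$ and at most $\beta n/100$ right nodes, in which every set $X$ of at most $\beta^{O(1)}n$ left nodes has at least $\frac{31}{32}\gamma_0|X|$ neighbors. (See also [24] for these parameters.)

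Merge parallel edges and take 30 copies of each right node. Split the right nodes into pieces of degree at most $\lceil60\gamma_0/\beta\rceil$. This leaves at most $0.8\beta n$ right nodes. Give each of them $\lceil1/\beta\rceil$ further neighbors, using each variable at most once. Copying multiplies the size of every neighborhood by 30, and the other steps do not decrease it. The neighborhoods of the right nodes are the required groups, with $\gamma=30\gamma_0+1$. ∎

## III. Local Decoders and Bit Flipping

In this section we prove our main theorem. We begin with the class of decoders to which it applies.

### A. Definitions

**Definition 1.** A map $D:\mathbb F_2^n\to\mathbb F_2^n$ is *$Q$-local* if each output bit is determined by a set of at most $Q$ input bits, and each input bit belongs to at most $Q$ of these sets.

**Definition 2.** Let $\mathcal C$ be a linear code of length $n$. We say that $D$ *$\eta$-corrects* the pattern $e$ if $|D(c+e)+c|\le\eta n$ for every $c\in\mathcal C$.

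*Notes:*

1. A fixed number of iterations of any deterministic message passing decoder on a bounded-degree graph is local.
2. The decoder $D$ need not output a codeword.

### B. The Main Theorem

**Theorem 1.** For every $\varepsilon>0$ there is an $\eta>0$ with the following property. For every $Q$ and every $0<\nu\le1/2$, there are positive constants $\Delta,\alpha,c$ such that the following holds for all large $n$.

Let $\mathcal C$ be a linear code of length $n$ and rate $R$, and let $D$ be $Q$-local. Then there is a Tanner graph on $n$ variable nodes, with all degrees at most $\Delta$ and rate at least $R-\varepsilon$, such that:

(a) Bit flipping corrects every pattern of weight at most $\alpha n$.

(b) For every $e\in\mathbb F_2^n$ and a $\nu$-perturbation $w$,
$$\Pr[\,D\text{ $\eta$-corrects }e+w\text{, but bit flipping does not correct }e+w\,]\le\exp(-cn).$$

The graph can be computed from $\mathcal C$ and $D$ in polynomial time.

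*Proof.* Assume $\varepsilon<1$. Choose $\theta<1/20$, the reciprocal of an integer, with $h(5\theta)\le\varepsilon/6$. Put $\eta=\theta^2/8$.

Take the groups of Lemma 2 and put $\ell=\lfloor\varepsilon/(2\beta)\rfloor$. Since $\gamma$ and $1/\alpha$ are polynomial in $1/\beta$, we can choose $\beta$ so small that $\ell\ge1$ and
$$\gamma(\ell+1)(1-\nu)^\ell\le\alpha/8.\tag{2}$$

We first construct an energy whose gradient locates the errors.

**Lemma 3.** There are a constant $K=K(\varepsilon,Q,\alpha)$, a subcode $\mathcal C'\subseteq\mathcal C$ of codimension at most $\varepsilon n/2$, and functions $E_1,\dots,E_n:\mathbb F_2^n\to\{0,\dots,K\}$ such that:

1. $E_j$ is determined by a set $S_j$ of at most $K$ variables, and each variable is in at most $K$ of these sets.
2. $E_j(y+c)=E_j(y)$ for all $c\in\mathcal C'$.
3. Let $E=\sum_jE_j$. If $D$ $\eta$-corrects $e$, then $E(e+1_i)-E(e)$ is nonzero and has the sign of $1-2e_i$ for all but $\alpha n/2$ indices $i$.

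*Proof.* The energy will be the distance from a word to its decoded version. We must arrange that flipping one bit rarely changes that decoded version.

*Symmetrization.* Let $D^*(y)_j$ differ from $y_j$ exactly when $D(y+c)_j\ne(y+c)_j$ for more than half of the $c\in\mathcal C$. Then $D^*$ is $(Q+1)$-local, and $D^*(y+c)=D^*(y)+c$ for $c\in\mathcal C$. If $D^*(e)_j\neq0$, then $D(e+c)_j\ne c_j$ for at least half of the $c$. Hence $|D^*(e)|\le2\eta n$ whenever $D$ $\eta$-corrects $e$. From now on we write $Q$ for $Q+1$.

*A smooth block decoder.* Let $N$ be a large constant such that $t=\theta N$ is an integer and $t\ge2Q$. By the Varshamov bound, there is a linear code $\mathcal S$ of length $N$, distance at least $5t$ and redundancy at most $\varepsilon N/5$.

For $\tau\in\{t,\dots,2t-1\}$, let $T_\tau(x)$ be the codeword of $\mathcal S$ within distance $\tau$ of $x$ if there is one, and $x$ otherwise. We claim that, for uniform $\tau$,
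$$\Pr[T_\tau(x)_j\ne T_\tau(x')_j]\le[x_j\ne x'_j]+|x+x'|/t.\tag{3}$$
We may assume $|x+x'|\le t$. If both words are within $\tau$ of $\mathcal S$, they decode to the same codeword. If neither is, both are unchanged. The remaining case occurs for at most $|x+x'|$ values of $\tau$. This proves (3).

*The energy.* Take the graph of Lemma 1 with degree $N$ and $m=\lceil n/N\rceil$. Place the variables on its edges, and put zeros on the surplus edges. Let $\mathcal C'$ consist of the words of $\mathcal C$ whose restriction to every node lies in $\mathcal S$. Its codimension is at most $2m\varepsilon N/5\le\varepsilon n/2$.

Let $\Phi_{\tau,\tau'}$ apply $D^*$, then $T_\tau$ at every left node, then $T_{\tau'}$ at every right node, and finally discard the surplus edges. This is the two-sided procedure of [7], with variable radii. Define
$$E_j(y)=\#\{(\tau,\tau'):\Phi_{\tau,\tau'}(y)_j\ne y_j\}.$$
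Each $\Phi_{\tau,\tau'}$ commutes with adding a word of $\mathcal C'$. Thus properties 1 and 2 hold with $K=QN^2+1$.

*The gradient.* Suppose $D$ $\eta$-corrects $e$. Call a left node bad if $D^*(e)$ has weight more than $t/2$ on its edges. The fraction of bad left nodes is at most $4\eta/\theta=\theta/2$. Call a right node bad if more than $t$ of its edges lead to bad left nodes. Let $J$ be the set of edges at bad right nodes. By Lemma 1, $|J|\le4m/\theta^2$.

The words $D^*(e)$ and $D^*(e+1_i)$ differ in at most $Q\le t/2$ places. So, on both inputs, every left node that is not bad outputs zero, and then so does every right node that is not bad. Therefore $\Phi(e)$ and all the $\Phi(e+1_i)$ are supported on $J$, for every choice of radii.

Now take $\tau,\tau'$ independent and uniform. For a random map $\Psi$, define the influence on output $j$ to be
$$\sum_i\Pr[\Psi(e)_j\ne\Psi(e+1_i)_j].$$
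All influences of $D^*$ are at most $Q$. By (3), each of the two block decoding stages multiplies the largest influence by at most $1+N/t=1+1/\theta$. Hence the numbers $\Delta_i=\mathbb E|\Phi(e)+\Phi(e+1_i)|$ satisfy
$$\sum_i\Delta_i\le|J|\,Q(1+1/\theta)^2.$$

We have $E(y)=t^2\,\mathbb E|y+\Phi(y)|$. For $i\notin J$,
$$|e+1_i+\Phi(e)|-|e+\Phi(e)|=1-2e_i.$$
By the triangle inequality, $(E(e+1_i)-E(e))/t^2$ is then within $\Delta_i$ of $1-2e_i$. Its sign is correct if $\Delta_i<1$. The number of exceptional indices is thus at most
$$\frac{4m}{\theta^2}\bigl(1+Q(1+1/\theta)^2\bigr).$$
Since $m=\lceil n/N\rceil$, this is at most $\alpha n/2$ when $N$ is large. ∎

We now construct the Tanner graph. Partition each group $\Gamma$ into $\ell$ nonempty *parts*, and regard each part as a parity check. The *syndrome* of $\Gamma$ is the vector of its $\ell$ parities. Let $I_\Gamma(y)$ be the indicator that this syndrome is zero.

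Choose a constant $L$ with
$$(K+1)(L+1)(1-\nu)^L\le\alpha/8.\tag{4}$$
A greedy choice gives at least $n/(\gamma\rho^2)$ pairwise disjoint groups. Take one part from each, and collect these parts into *gates* of $L$ parts, discarding any remainder. The syndrome of a gate is the vector of its $L$ parities. Distribute the indices $j=1,\dots,n$ evenly among the gates, so that each gate receives a bounded number of them. Let $Z_j$ be the span of the $L$ checks in the gate of $j$.

Let $V_j$ be the space of words supported on $S_j$ and orthogonal to $\mathcal C'$. By properties 1 and 2 of Lemma 3, the Fourier expansion of $E_j$ has the form
$$2^KE_j=\sum_{g\in V_j}a_{j,g}\chi_g,$$
with integers $|a_{j,g}|\le B:=K2^K$. The Tanner graph has two kinds of checks.

- For each $j$, each $g\in V_j$ and each $z\in Z_j$, the check $g+z$ is included $B-a_{j,g}[z=0]$ times.
- For each group, every word in the span of its $\ell$ parts is included $W$ times.

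Here $W$ is a constant larger than the number of checks of the first kind on any variable. Zero checks are omitted. All multiplicities are nonnegative, and all degrees are bounded by a constant $\Delta$.

Every word of $\mathcal C'$ that satisfies all the parts is a codeword. There are at most $\ell\beta n\le\varepsilon n/2$ parts, so the rate is at least $R-\varepsilon$. Up to an additive constant,
$$F(y)=-2^KE(y)+\sum_jB\,|V_j|\,2^L\,[y\perp V_j]\,[y\perp Z_j]+2^\ell W\sum_\Gamma I_\Gamma(y).\tag{5}$$

On a noisy word, only the first term of (5) affects most variables.

**Lemma 4.** Fix $e$, and let $y=e+w$. Except with probability $\exp(-cn)$, the following holds: if $D$ $\eta$-corrects $y$, then one round of bit flipping leaves at most $\alpha n$ errors.

*Proof.* Call a group or a gate *quiet* if its syndrome at $y$ has weight at most one. Call a variable *exposed* if it lies in a quiet group, in a quiet gate, or in a set $S_j$ whose gate is quiet.

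The parts of a group are disjoint. Their parities are therefore independent, and each takes any given value with probability at most $1-\nu$. A group is thus quiet with probability at most $(\ell+1)(1-\nu)^\ell$. The same bound holds for a gate, with $L$ in place of $\ell$.

The sizes of the groups sum to at most $\gamma n$. The sizes of the gates and of the $S_j$ sum to at most $(K+1)n$. By (2) and (4), the expected number of exposed variables is at most $\alpha n/4$. Changing one bit of $w$ changes this number by a bounded amount. By McDiarmid's inequality, it is at most $\alpha n/2$ except with probability $\exp(-cn)$.

Suppose $i$ is not exposed. Each term in the last two sums of (5) is either independent of $y_i$ or vanishes at both $y$ and $y+1_i$. By (1), $i$ is flipped exactly when $E(y+1_i)<E(y)$. By Lemma 3, this is the correct decision for all but $\alpha n/2$ such variables. ∎

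When few errors remain, the last term of (5) takes over. The argument follows [3].

**Lemma 5.** If the set $S$ of errors satisfies $0<|S|\le\alpha n$, then one round of bit flipping leaves fewer than $|S|/2$ errors.

*Proof.* Let $y$ be the indicator vector of $S$, and put
$$M_i=\sum_{\Gamma\ni i}\bigl(I_\Gamma(y+1_i)-I_\Gamma(y)\bigr).$$
The checks of the first kind contribute less than $2W$ in absolute value to $F(y+1_i)-F(y)$. Those of the second kind contribute $2^\ell WM_i$. So the sign of $M_i$ decides whether $i$ is flipped whenever $M_i\neq0$.

A group containing $i$ and no other element of $S$ contributes $+1$ to $M_i$ if $i\in S$, and $-1$ otherwise. Consequently, if $i$ is wrong after the round, then at least half of its groups contain an element of $S\setminus\{i\}$.

Suppose that a set $U$ of $\lceil|S|/2\rceil$ variables is wrong after the round. Put $X=S\cup U$, so that $|X|\le2\alpha n$ and $|X|\le3|U|$. Count the incidences between $X$ and groups containing at least two elements of $X$. By Lemma 2, there are at most
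$$2\Bigl(\gamma|X|-\tfrac{15}{16}\gamma|X|\Bigr)\le\tfrac{12}{32}\gamma|U|.$$
On the other hand, each variable lies in at least $\frac{15}{16}\gamma$ groups, so $U$ alone contributes at least $\frac{15}{32}\gamma|U|$. This is a contradiction. ∎

Lemma 5 gives (a), and Lemmas 4 and 5 give (b). The construction uses Lemmas 1 and 2, projections of $\mathcal C$ and $\mathcal C'$ onto bounded sets of coordinates, and searches of constant size. It therefore takes polynomial time. ∎

*Remark:* After the first round, only variables sharing a check with a flipped variable need to be examined again. The number of errors decreases geometrically, so a successful run takes $O(n)$ operations in total.

**Corollary 1.** Let $0<p<1/2$ and $\varepsilon>0$. There is a polynomial-time constructible family of bounded-degree Tanner graphs of rate at least $1-h(p)-\varepsilon$ on which the unmodified bit flipping algorithm has frame error probability $\exp(-\Omega(n))$ over the BSC with crossover probability $p$.

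*Proof.* Take $\eta$ from Theorem 1 for rate loss $\varepsilon/2$. By the coding theorem for linear codes, there is a fixed code of rate at least $1-h(p)-\varepsilon/2$ whose syndrome decoder fails with probability at most $\eta/2$. Let $\mathcal C$ be a direct sum of copies of it, and let $D$ decode each copy. Then $D$ is local. By Hoeffding's inequality, it $\eta$-corrects the channel noise except with probability $\exp(-\Omega(n))$. Apply Theorem 1 with $e=0$ and $\nu=p$. ∎

## IV. Guaranteed Error Correction Capability

In this section we transfer worst-case guarantees from local decoders to bit flipping. We then apply the result to multilevel codes.

**Definition 3.** A pair $(R,p)$ is *locally achievable* if the following holds for all $\varepsilon,\eta>0$. For some $Q$, there are arbitrarily long linear codes of rate at least $R-\varepsilon$ with $Q$-local decoders that $\eta$-correct every pattern of weight at most $(p-\varepsilon)n$.

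**Theorem 2.** Let $(R,p)$ be locally achievable, let $0<\varepsilon<p$, and let $0<\nu\le\varepsilon/4$. There are arbitrarily long bounded-degree Tanner graphs of rate at least $R-\varepsilon$, and a constant $c>0$, with the following properties. Put $t=\lfloor(p-\varepsilon)n\rfloor$.

(a) For every $e$ with $|e|\le t$, bit flipping corrects $e+w$ with probability at least $1-\exp(-cn)$ over a $\nu$-perturbation $w$.

(b) The minimum distance exceeds $2t$.

(c) There are fixed words $w_1,\dots,w_k$, with $k=\lceil1/c\rceil$, for which the following deterministic decoder corrects all patterns of at most $t$ errors: run bit flipping on each $y+w_i$, and return the output codeword nearest to the received word $y$.

*Proof.* Take $\eta$ from Theorem 1 for rate loss $\varepsilon/2$, and use Definition 3 with $\varepsilon/2$ and $\eta$. Except with exponentially small probability, $|w|\le2\nu n$, and then $|e+w|\le(p-\varepsilon/2)n$. Theorem 1 gives (a).

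Suppose a nonzero codeword has weight at most $2t$. Then some word is within distance $t$ of two codewords. By (a), the randomized decoder returns each of them with probability greater than $1/2$, which is impossible. This gives (b).

For (c), choose the $w_i$ independently. The probability that all of them fail for some $e$ is at most $2^n\exp(-ckn)<1$. For a good choice, some run returns the transmitted codeword, and by (b) it is the nearest one. ∎

*Remark:* Aborting each run when it exceeds the time bound of a successful run makes the decoder in (c) run in linear time.

The Blokh–Zyablov rate for relative distance $\delta$ is
$$R_{BZ}(\delta)=\int_0^{1-h(\delta)}\left(1-\frac{\delta}{h^{-1}(1-x)}\right)dx .$$
The codes used next are multilevel expander codes in the manner of [11], [12], [25], with a form of generalized minimum distance decoding [26]. We include the analysis because we need the decoder to be local.

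**Theorem 3.** For every $0<\delta<1/2$, the pair $(R_{BZ}(\delta),\delta/2)$ is locally achievable by polynomial-time constructible codes.

*Proof.* Fix $\varepsilon$ and $\eta$. We choose constants $s$, $1/\theta$, $d$ and $b$, each sufficiently large in that order, with $2^b\ge d$. For $1\le j\le s$, put
$$x_j=(1-h(\delta))\frac{s-j+1}{s},\qquad\delta_j=h^{-1}(1-x_j),\qquad N=\left\lceil\frac{sbd}{1-h(\delta)}\right\rceil .$$

There is an $\mathbb F_2$-linear map $G:(\mathbb F_{2^b}^d)^s\to\mathbb F_2^N$ such that $|G\mu|\ge\delta_jN$ for every nonzero $\mu$ whose first $j-1$ levels vanish. Indeed, choose the generator rows greedily, starting with level $s$. Varshamov's argument applies at level $j$ because $(s-j+1)bd\le x_jN$.

Take the graph of Lemma 1 with degree $d$. Each edge carries $s$ symbols of $\mathbb F_{2^b}$, one for each level. The level-$j$ symbols must form a Reed–Solomon codeword of distance $\lceil\delta d/\delta_j\rceil$ at each left node, and one of distance $2\lfloor\theta d\rfloor+1$ at each right node. Each right node $v$ transmits $G\mu_v$, where $\mu_v$ consists of its symbols. Thus $n=Nm$, and the rate is at least
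$$\frac{bd}{N}\sum_{j=1}^s\left(1-\frac{\delta}{\delta_j}-2\theta\right).$$
Apart from the rounding of $N$ and the term $2\theta$, this is a Riemann sum for $R_{BZ}(\delta)$. It exceeds $R_{BZ}(\delta)-\varepsilon$ for our choice of constants.

The levels are decoded in order. At stage $j$, each right node $v$ has its received block $y_v$ and an estimate of its first $j-1$ levels. For an edge $f$ at $v$, the cost of a symbol $a$ is the least relative distance from $y_v$ to a word $G\mu$ such that $\mu$ agrees with the estimate and has level-$j$ symbol $a$ on $f$. Each left node chooses a Reed–Solomon codeword of least total cost. Each right node then decodes the chosen symbols in its own Reed–Solomon code. After stage $s$, the estimates are encoded by $G$. This decoder is local.

Let $\phi(v)$ be the fraction of errors in $y_v$ if the current estimate at $v$ is correct, and let $\phi(v)=1$ otherwise. On an edge at $v$, the true symbol costs at most $\phi(v)$, and every other symbol costs at least $\delta_j-\phi(v)$. At a left node, a wrong codeword differs from the true one on at least $\delta d/\delta_j$ edges. Its cost therefore exceeds the true cost by at least $\delta d-2\sum\phi$, the sum being over the edges of that node. So the node succeeds if its average of $\phi$ is less than $\delta/2$.

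Suppose there are at most $(\delta/2-\varepsilon)n$ errors, and at most a fraction $\varepsilon/2$ of the estimates are wrong. Then $\bar\phi\le\delta/2-\varepsilon/2$. By Lemma 1, at most a fraction $4/(d\varepsilon^2)\le\theta/2$ of the left nodes fail. By Lemma 1 again, at most a fraction $4/(d\theta^2)$ of the right nodes receive more than $\theta d$ wrong symbols.

By induction, the fraction of wrong estimates never exceeds $4s/(d\theta^2)$. This is at most $\min(\eta,\varepsilon/2)$ for large $d$. ∎

**Corollary 2.** Among bounded-degree Tanner graphs of rate bounded away from zero, the supremum of the error fractions that bit flipping can be guaranteed to correct, in the sense of Theorem 2(a), is exactly $1/4$.

*Proof.* We have $R_{BZ}(\delta)>0$ for every $\delta<1/2$, so Theorems 2 and 3 give the lower bound. Any such guarantee implies the distance bound in Theorem 2(b), so the Plotkin bound gives the upper bound. ∎

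## V. Codes on the Gilbert–Varshamov Bound

In this section we construct local decoders that reach half the GV distance. As in [13], [14], we use independent random inner codes and begin with list decoding. A local decoder cannot compare complete candidate codewords. It prunes local lists instead, and we bound the total dimension of the candidates that survive.

**Theorem 4.** For $0.44\le\delta<1/2$, the pair $(1-h(\delta),\delta/2)$ is locally achievable.

*Proof.* Fix $\eta$ and a small $\varepsilon$. Put
$$p=\delta/2-\varepsilon,\qquad\omega=1-\frac{\delta}{0.52},\qquad\sigma=\log\frac{1-\delta}{\delta},\qquad\kappa=1+\log(1-\delta).$$
We use the following facts:
$$h(0.26)<0.827,\qquad\kappa<\tfrac16,\qquad6(1-h(\delta))<\omega,\qquad\kappa-\sigma\delta=1-h(\delta).\tag{6}$$
The third holds at $\delta=0.44$ and at $\delta=1/2$, and hence in between by convexity.

*The code.* Take the graph of Lemma 1 with a large degree $d$. Let $b$ be large in terms of $d$, and put $N=6bd$ and $k=\lfloor(1-h(\delta)-\varepsilon/2)N\rfloor$.

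Each left node $u$ holds a message $x_u\in\mathbb F_2^k$. An edge $f$ at $u$ carries the symbol $A_fx_u\in\mathbb F_2^b$. The symbols $\mu_v$ at a right node $v$ must form a Reed–Solomon codeword of distance $2\lfloor\varepsilon d\rfloor+1$, and $v$ transmits $G_v\mu_v\in\mathbb F_2^N$. The binary matrices $A_f$ and $G_v$ are independent and uniform.

The following two properties each hold at a given node with probability at least $1/2$. The constants $\ell_1$ and $\ell$ depend only on $\delta$.

- **(P1)** $G_v$ is injective, and every ball of radius $0.26N$ contains at most $\ell_1$ words $G_v\mu$.
- **(P2)** The map $x\mapsto(A_fx)_f$ at $u$ is injective. For any sets $\Lambda_f$ of at most $\ell_1$ symbols, the messages $x$ with $A_fx\in\Lambda_f$ on at least $\omega d$ edges span a space of dimension at most $\ell$.

To see this, we use the argument of [27]. Injectivity fails with probability at most $2^{bd-N}$ in (P1) and $2^{k-bd}$ in (P2). The probability that some ball contains the images of 200 linearly independent messages is at most
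$$2^N\bigl(2^{(1/6+h(0.26)-1)N}\bigr)^{200},$$
which is small by (6). So we may take $\ell_1=2^{200}$. The probability that $\ell+1$ independent messages violate (P2) is at most
$$2^{b\ell_1d}\bigl(2^{k+d}(\ell_12^{-b})^{\omega d}\bigr)^{\ell+1}.$$
This is small for large $b$ if $(\ell+1)\bigl(\omega-6(1-h(\delta))\bigr)\ge2\ell_1$.

We condition on (P1) and (P2) at all nodes. This multiplies the probability of any event by at most $2^{2m}$. The rate is at least $(k-2\varepsilon bd)/N\ge1-h(\delta)-\varepsilon$.

*The decoder.* Put $\xi=\varepsilon^2/48$ and $T=\lceil\ell/\xi\rceil$.

1. For an edge $f$ at $v$, let $\Lambda_f$ contain the symbols on $f$ of all $\mu$ such that $G_v\mu$ is within $0.26N$ of $y_v$. Let $\mathcal L_u$ contain all $x$ with $A_fx\in\Lambda_f$ on at least $\omega d$ edges at $u$.
2. Repeat the following $T$ times. Call $\mu\in\mathbb F_2^{bd}$ *supported* at $v$ if $\mu_f\in A_f\mathcal L_u$ for all but $\varepsilon d$ edges $f=(u,v)$. The cost of $x\in\mathcal L_u$ on $f=(u,v)$ is the least relative distance from $y_v$ to $G_v\mu$, over supported $\mu$ with $\mu_f=A_fx$. It is $1$ if there is no such $\mu$. Simultaneously delete all list members of average cost greater than $p+\varepsilon/2$.
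3. Every left node whose list is a singleton announces the corresponding symbols. If a Reed–Solomon codeword $\mu$ matches the announcements on all but $\varepsilon d$ edges at $v$, then $v$ outputs $G_v\mu$. Otherwise it outputs $y_v$.

This decoder is local and commutes with adding a codeword. We may therefore assume that zero was sent, with at most $pn$ errors. Let $\phi(v)$ be the fraction of errors in $y_v$. Call a left node *noisy* if its average of $\phi$ is at least $p+\varepsilon/4$. By Lemma 1, the fraction of noisy nodes is at most $16/(d\varepsilon^2)$.

**Lemma 6.** For large $d$, the final list contains zero at all but a fraction $16(T+1)/(d\varepsilon^2)$ of the left nodes.

*Proof.* At a node that is not noisy, at most a fraction $\delta/0.52$ of the edges lead to blocks with $\phi>0.26$. So its initial list contains zero.

Suppose zero is missing from at most a fraction $\varepsilon/2$ of the lists. By Lemma 1, the zero message is unsupported at no more than a fraction $4/(d\varepsilon^2)\le\varepsilon/4$ of the right nodes. Raise $\phi$ to $1$ at these nodes. The resulting function bounds the cost of zero and has mean at most $p+\varepsilon/4$. By Lemma 1, the next round deletes zero from at most a further fraction $16/(d\varepsilon^2)$ of the lists. Since $T$ does not depend on $d$, the claim follows by induction. ∎

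**Lemma 7.** For large $b$ and $m$, the matrices can be chosen so that, for every pattern of at most $pn$ errors, fewer than $\varepsilon m/4$ non-noisy left nodes have a nonzero message in their final list.

*Proof.* Suppose some pattern violates the conclusion. We extract a configuration that does not refer to the pattern, and show that it is unlikely to exist.

The sum $\sum_u\dim\operatorname{span}\mathcal L_u$ starts at no more than $\ell m$ and never increases. So some round decreases it by at most $\xi m$. Let $V_u$ be the span of $\mathcal L_u$ before that round. Let $k_u$ be the dimension of the span after that round if $u$ is not noisy, and zero otherwise. Choose a basis of $V_u$ whose first $k_u$ vectors survive the round, and call these vectors *distinguished*. With $K=\sum_uk_u$ and $d$ large,
$$K\ge\varepsilon m/4,\qquad\sum_u\dim V_u\le K+2\xi m.\tag{7}$$

Call a message at $v$ *admissible* if its symbol on $f=(u,v)$ lies in $A_fV_u$ for all but $\varepsilon d$ edges $f$. Given the matrices $A_f$ and the spaces $V_u$, each right node has at most $2^{d+\ell d+\varepsilon bd}$ admissible messages.

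For every distinguished $x$ at $u$ and every edge $f=(u,v)$, there is an admissible $\mu$ with $\mu_f=A_fx$ and
$$|G_v\mu|/N\le(\text{cost of }x\text{ on }f)+\phi(v).$$
Indeed, take a supported message attaining the cost. If there is none, take the message with symbol $A_fx$ on $f$ and zero elsewhere. The average of the right side over the edges at $u$ is at most $2p+3\varepsilon/4\le\delta$.

Let $k_f$ be the rank of the $k_u$ distinguished symbols on $f$. Keep $k_f$ of the messages just chosen whose symbols on $f$ are linearly independent. These messages are then linearly independent. Let $W_f$ be the total weight of their images under $G_v$, and put $Y=\sum_f(k_u-k_f)$. We have
$$\sum_fW_f\le\delta NdK,\qquad\sum_fk_f=dK-Y.$$
Fix in advance a decomposition of the graph into $d$ perfect matchings. By averaging and (6), one of these matchings $M$ satisfies
$$\sum_{f\in M}(\sigma W_f-\kappa Nk_f)\le\sigma\delta NK-\kappa N\Bigl(K-\frac Yd\Bigr)\le-(1-h(\delta))NK+bY.\tag{8}$$

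We now take a union bound, first for the unconditioned matrices. The integers $\dim V_u$, $k_u$ and $k_f$, together with $M$, have $2^{O(\ell dm)}$ choices. Fix them. There are four factors.

- By (7), the bases have at most $2^{k(K+2\xi m)}$ choices.
- For fixed bases, the ranks equal the $k_f$ with probability at most $2^{\ell^2dm-bY}$. This is because $A_f$ must annihilate one of at most $2^{\ell^2}$ subspaces of dimension $k_u-k_f$.
- Given the $A_f$, the at most $K\le\ell m$ messages on $M$ have at most $2^{\varepsilon bdK+O(\ell^2dm)}$ choices.
- For fixed messages, (8) has probability at most $2^{-(1-h(\delta))NK+bY}$. Each right node occurs once in $M$, so the images are independent uniform words. For such a word $z$, $\mathbb E\,2^{-\sigma|z|}=2^{-\kappa N}$, and Markov's inequality gives the bound.

The terms $bY$ cancel. Including the conditioning, each choice of the integers contributes a probability whose logarithm is at most
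$$-\frac{\varepsilon NK}{2}+\frac{\varepsilon NK}{6}+2\xi Nm+O(\ell^2dm)\le-\frac{\varepsilon^2Nm}{24}+O(\ell^2dm).$$
Since $N=6bd$, the total probability is less than one when $b$ is large. ∎

By Lemmas 6 and 7, for large $d$ all but a fraction $\varepsilon/2$ of the left nodes finish with the list $\{0\}$. By Lemma 1, all but a fraction $4/(d\varepsilon^2)\le\eta$ of the right nodes then output the correct block. ∎

**Corollary 3.** Let $0<R\le1/100$, let $\delta=h^{-1}(1-R)$, and let $\varepsilon>0$. There are bounded-degree Tanner graphs of rate at least $R-\varepsilon$ on which bit flipping corrects every pattern of at most $(\delta/2-\varepsilon)n$ errors, in the sense of Theorem 2(a) and (c).

*Proof.* Since $1-h(0.44)>1/100$, we have $\delta>0.44$. Apply Theorems 2 and 4. ∎

## VI. Concluding Remarks

We showed that parallel bit flipping on noisy inputs is as powerful as any local decoder once the Tanner graph may have a bounded number of redundant checks per variable. It achieves capacity, and after a small perturbation it matches bounded distance decoding of codes on the Blokh–Zyablov bound and, at low rates, on the GV bound. Any better local decoder transfers to bit flipping through Theorems 1 and 2. The graphs that achieve this have many short cycles, in contrast with the graphs of large girth studied in [5].

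Three questions remain. First, we do not know whether a single unperturbed run can be guaranteed to correct a fraction of errors approaching $1/4$ at positive rate. Second, our degrees grow at least exponentially in the locality of the simulated decoder, and the least degrees needed are unknown. Third, Lemma 4 relies on all first-round decisions being made from the same word, so the proof does not apply to the serial algorithm.
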